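# One inequality for the attractor of the two-dimensional nematic liquid crystal flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grasselli and Wu proved that the two-dimensional periodic nematic liquid crystal flow with stretching has a smooth, connected global attractor of finite fractal dimension. We give a short, self-contained proof. Apart from the basic energy law, it uses a single estimate for the difference of two solutions. This estimate gives existence, uniqueness, smoothness, a compact absorbing set and finite dimension. It also shows that the semigroup is Lipschitz continuous on bounded subsets of the phase space, which Grasselli and Wu left open.

## 1. The result

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, the velocity $v$ and the director $d$, both $\mathbb R^2$-valued, satisfy

$$
\begin{aligned}
&v_t+v\cdot\nabla v-\nu\Delta v+\nabla P=\lambda\operatorname{div}\big[\sigma(\mu\otimes d)-(\nabla d)^T\nabla d\big],\qquad \operatorname{div}v=0,\\
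&d_t+v\cdot\nabla d-\sigma(\nabla v)d=-\gamma\mu,\qquad\qquad \mu=-\Delta d+f(d).
\end{aligned}\tag{1}
$$

Here $\nu,\lambda,\gamma,\eta>0$, $\alpha\in[0,1]$, and

$$
\sigma(Z)=\alpha Z-(1-\alpha)Z^T,\qquad F(d)=\frac{(|d|^2-1)^2}{4\eta^2},\qquad f(d)=F'(d)=\frac{(|d|^2-1)d}{\eta^2}.
$$

Our conventions are $(\nabla v)_{ij}=\partial_jv_i$ and $(\operatorname{div}Z)_i=\sum_j\partial_jZ_{ij}$. This is the system of [GW], where $(\nabla d)^T\nabla d$ is written $\nabla d\odot\nabla d$.

Put $L=1-\Delta$ and $\|p\|_{H^r}=\|L^{r/2}p\|_{L^2}$. For real $r$, define the Hilbert space

$$
X^r=\Big\{u=(v,d)\in H^r\times H^{r+1}:\ \operatorname{div}v=0,\ \int v=0\Big\},\qquad \|u\|_r^2=\|v\|_{H^r}^2+\lambda\|d\|_{H^{r+1}}^2,
$$

with inner product $\langle\cdot,\cdot\rangle_r$. The phase space $V\times H^2_p$ of [GW] is $X^1$, and their $(V\cap H^s_p)\times H^{s+1}_p$ is $X^s$. As in [GW], a *solution* on $[0,T]$ is a function $u\in L^\infty(0,T;X^1)\cap L^2(0,T;X^2)$ that satisfies (1) for some pressure $P$.

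A *global attractor* of a semigroup $\Sigma(t)$ on $X^1$ is a compact set $\mathcal A$ that attracts every bounded set and satisfies $\Sigma(t)\mathcal A=\mathcal A$ for all $t\ge0$. Its *fractal dimension* is $\limsup_{\varepsilon\to0}\log n(\varepsilon)/\log(1/\varepsilon)$, where $n(\varepsilon)$ is the least number of sets of diameter at most $\varepsilon$ that cover it.

**Theorem.**

**(a)** *Each $u_0\in X^1$ is the initial value of a unique global solution $u(t)=\Sigma(t)u_0$. It is bounded in $X^1$, and $u(t)$ is smooth for $t>0$. The maps $\Sigma(t):X^1\to X^1$ are Lipschitz on bounded sets, uniformly for bounded $t$.*

**(b)** *The semigroup $\Sigma(t)$ has a connected global attractor $\mathcal A$ of finite fractal dimension in $X^1$, and $\mathcal A$ is bounded in $X^s$ for every integer $s\ge1$.*

**(c)** *For every such $s$, the set $\mathcal A$ attracts the bounded subsets of $X^1$ in the norm of $X^s$, and its fractal dimension in $X^s$ equals that in $X^1$.*

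### Previous work

Part (b) is the main theorem of Grasselli and Wu [GW]. The existence, uniqueness and smoothness in (a) are due to Wu, Xu and Liu [WXL], after Sun and Liu [SL] proved existence for $\alpha=1$. Shkoller [S] constructed attractors for the model without stretching. Gal and Tebou [GT] obtained finite-dimensional attractors for a family of regularized Ericksen–Leslie models by a short-trajectory method.

The simplest earlier proof of (b) that I know is the one in [GW]. It quotes existence and smoothness from [WXL] and then uses four separate estimates beyond the energy law:

1. an $X^1$ estimate for one solution, quoted from [WXL];
2. an $X^0$ estimate for differences, also quoted from [WXL];
3. an $X^s$ estimate for $s\ge2$, proved term by term and followed by an induction on $s$;
4. an $X^s$ estimate for differences, with nineteen nonlinear terms.

Continuity in $X^1$ is not available there [GW, Remark 2.1], so the proof also needs the theory of closed semigroups [PZ].

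### What is new

The main contribution is the proof. One inequality, Proposition 2 below, replaces all four estimates and also yields the well-posedness theory. The induction on $s$, the uniform Gronwall lemma and closed semigroups are no longer needed. The Lipschitz continuity in (a) and the statements in (c) are by-products.

The simplification rests on two observations.

- Zero is a solution of (1). An a priori estimate is therefore a special case of an estimate for $w=u-z$, where $u$ and $z$ are solutions.
- At every order $s$, the Gronwall coefficient in that estimate can be chosen to depend on $w$ only through $\|w\|_0$ and $\|w\|_1$. For $z=0$ the energy law bounds its time integral. So all derivatives are controlled directly by the energy.

The individual tools are classical. The cancellation between the stretching terms underlies the energy law and is used in [SL, WXL, GW]. Proposition 2 is a local monotonicity inequality in the spirit of [LR]. The construction of the attractor is the standard one [T2, Ch. I]. The final covering argument goes back to Ladyzhenskaya [La], and we use it in the form of [Z]. No result about (1) is quoted in the proof.

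### Standard facts

Throughout, $s\ge1$ is an integer, and $C$ depends only on $s,\nu,\lambda,\gamma,\eta$. We use the Sobolev embeddings $H^{1/2}\subset L^4$, $H^1\subset L^8$, $H^2\subset L^\infty$, and the compactness of $X^{r+1}\subset X^r$.

By Fourier series, $r\mapsto\|w\|_r$ is nondecreasing and log-convex. In particular,

$$
\|w\|_{r+i}\,\|w\|_{r+j}\le\|w\|_r\,\|w\|_{r+i+j}\qquad(i,j\ge0).\tag{2}
$$

The Cauchy–Schwarz inequality and the expansion of $L^s$ give, with constants $c_{s,\beta}\ge1$,

$$
|\langle u,w\rangle_r|\le\|u\|_{r-1}\|w\|_{r+1},\qquad \langle u,w\rangle_s=\sum_{|\beta|\le s}c_{s,\beta}\langle\partial^\beta u,\partial^\beta w\rangle_0 .\tag{3}
$$

Finally, we use the Lions–Magenes lemma [T1, Ch. III, Lemma 1.2]. If $w\in L^2(0,T;X^{s+1})$ and $w_t\in L^2(0,T;X^{s-1})$, then $w\in C([0,T];X^s)$, and $\|w\|_s^2$ is absolutely continuous with derivative $2\langle w_t,w\rangle_s$.

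## 2. The inequality

Let $\Pi$ be the Leray projection onto divergence-free fields. For a matrix field $Z$ and a vector field $q$, put $J(Z,q)=(\Pi\operatorname{div}Z,\ q)$. Then

$$
\|J(Z,q)\|_{r-1}\le C\big(\|Z\|_{H^r}+\|q\|_{H^r}\big).\tag{4}
$$

Write $\mu=Ld+g(d)$, where $g(d)=f(d)-d$. For $u=(v,d)$ and $w=(\phi,e)$, define

$$
\begin{aligned}
Aw&=(-\nu\Delta\phi,\ \gamma Le) &&\text{(diffusion)},\\
N(u,w)&=-J\big(\phi\otimes v+\lambda(\nabla d)^T\nabla e,\ \ v\cdot\nabla e\big) &&\text{(transport)},\\
S(u,w)&=J\big(\lambda\sigma(Le\otimes d),\ \ \sigma(\nabla\phi)d\big) &&\text{(stretching)},\\
R(u)&=J\big(\lambda\sigma(g(d)\otimes d),\ -\gamma g(d)\big) &&\text{(potential)}.
\end{aligned}
$$

With $B=N+S$, system (1) is equivalent to

$$
u_t=G(u):=-Au+B(u,u)+R(u).
$$

The arguments of $J$ in $R(u)$ are polynomials in $d$ of degree at most four, without constant term. Thus $G(0)=0$ and $R(u)=\sum_{m=1}^4R_m(u,\dots,u)$. Here $R_m(u_1,\dots,u_m)$ is $J$ applied to a pointwise $m$-linear expression, with constant coefficients, in the directors of $u_1,\dots,u_m$.

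By Poincaré's inequality, there is $c>0$, independent of $s$, with

$$
\langle Aw,w\rangle_s\ge c\|w\|_{s+1}^2 .\tag{5}
$$

The term $S(u,w)$ has the same order in $w$ as $Aw$, but it is skew. Indeed, for vectors $q,d$ and a matrix $Z$,

$$
\sigma(q\otimes d):Z=\alpha\,q\cdot Zd-(1-\alpha)\,q\cdot Z^Td=q\cdot\sigma(Z)d .\tag{6}
$$

Hence, for all smooth $u$ and $w$,

$$
\langle S(u,w),w\rangle_0=-\lambda\int\sigma(Le\otimes d):\nabla\phi+\lambda\int Le\cdot\sigma(\nabla\phi)d=0 .\tag{7}
$$

**Lemma 1.** *For $u,w,u_1,\dots,u_m\in X^{s+1}$,*

$$
\|B(u,w)\|_{s-1}\le C\|u\|_s\|w\|_{s+1},\tag{8}
$$

$$
|\langle B(u,w),w\rangle_s|\le C\|w\|_{s+1}\sum_{j=0}^s\|u\|_{j+1/2}\,\|w\|_{s-j+1/2},\tag{9}
$$

$$
\|R_m(u_1,\dots,u_m)\|_{s-1}\le C\sum_{j_1+\dots+j_m\le s}\|u_1\|_{j_1}\cdots\|u_m\|_{j_m},\tag{10}
$$

*where the $j_i$ are nonnegative integers.*

*Proof.* By density we may assume that all functions are smooth.

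Leibniz's rule gives $\|pq\|_{H^s}\le C\|p\|_{H^s}\|q\|_{H^{s+1}}$: put $q$ in $L^\infty$ if it is not differentiated, and put both factors in $L^4$ otherwise. In $S(u,w)$, take $p$ from $(\nabla\phi,Le)$ and $q$ from $d$. In $N(u,w)$, take $p$ from $(v,\nabla d)$ and $q$ from $(\phi,\nabla e)$. With (4), this proves (8).

Estimate (10) follows from (4), Leibniz's rule and Hölder's inequality, since $m\le4$ and $\|\partial^\beta d\|_{L^8}\le C\|u\|_{|\beta|}$.

For (9), first use (4) with $r=0$ and put both factors in $L^4$. Since $H^{1/2}\subset L^4$,

$$
\|N(u,w)\|_{-1}\le C\|u\|_{1/2}\|w\|_{1/2},\qquad \|S(u,w)\|_{-1}\le C\|u\|_{-1/2}\|w\|_{3/2}.
$$

By (3) and Leibniz's rule, $\langle B(u,w),w\rangle_s$ is a linear combination of the terms

$$
\big\langle (N+S)(\partial^\xi u,\partial^{\beta-\xi}w),\ \partial^\beta w\big\rangle_0,\qquad \xi\le\beta,\quad|\beta|\le s.
$$

Let $k=|\xi|$. The $N$-part is at most $C\|u\|_{k+1/2}\|w\|_{s-k+1/2}\|w\|_{s+1}$ in absolute value. This is the term $j=k$ of (9). The $S$-part vanishes if $k=0$, by (7) applied to $\partial^\beta w$. If $k\ge1$, it is at most $C\|u\|_{k-1/2}\|w\|_{s-k+3/2}\|w\|_{s+1}$. This is the term $j=k-1$. ∎

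**Proposition 2.** *For $z,w\in X^{s+1}$,*

$$
\boxed{\ 2\langle G(z+w)-G(z),\,w\rangle_s+c\|w\|_{s+1}^2\le C\,\Phi_s(w,z)\,\|w\|_s^2\ }\tag{11}
$$

*where*

$$
\Phi_s(w,z)=\big(1+\|w\|_0+\|z\|_s\big)^4\big(1+\|w\|_1+\|z\|_{s+1}\big)^2 .
$$

*Proof.* Let $a=1+\|w\|_0+\|z\|_s$ and $b=1+\|w\|_1+\|z\|_{s+1}$, so that $1\le a\le b$ and $\Phi_s=a^4b^2$. We have

$$
G(z+w)-G(z)=-Aw+B(w,w)+B(z,w)+B(w,z)+R(z+w)-R(z).
$$

By (9), then (2) with $r=1/2$, and then interpolation,

$$
\begin{aligned}
|\langle B(w,w)+B(z,w),w\rangle_s|&\le C\big(\|w\|_{1/2}+\|z\|_{s+1/2}\big)\|w\|_{s+1/2}\|w\|_{s+1}\\
&\le C(ab)^{1/2}\,\|w\|_s^{1/2}\|w\|_{s+1}^{3/2}.
\end{aligned}
$$

The difference $R(z+w)-R(z)$ is a sum of terms $R_m$ with $k\ge1$ arguments equal to $w$ and the others equal to $z$. By (10), and (2) with $r=0$, each has $X^{s-1}$ norm at most

$$
C\|z\|_s^{m-k}\|w\|_0^{k-1}\|w\|_s\le Ca^3\|w\|_s .
$$

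Together with (8), this gives

$$
|\langle B(w,z)+R(z+w)-R(z),w\rangle_s|\le C(b+a^3)\|w\|_s\|w\|_{s+1}.
$$

By Young's inequality, the nonlinear terms contribute in total at most

$$
\tfrac c2\|w\|_{s+1}^2+C(a^2b^2+b^2+a^6)\|w\|_s^2\le\tfrac c2\|w\|_{s+1}^2+Ca^4b^2\|w\|_s^2 .
$$

Now (11) follows from (5). ∎

By (8) and (10), the map $G:X^{s+1}\to X^{s-1}$ is continuous, and

$$
\|G(u)\|_{s-1}\le C(1+\|u\|_s)^3\|u\|_{s+1}.\tag{12}
$$

So the Lions–Magenes lemma applies to solutions in $L^\infty(0,T;X^s)\cap L^2(0,T;X^{s+1})$ and to their differences. In particular, every solution belongs to $C([0,T];X^1)$.

**Corollary 3.** *Let $u,z\in L^\infty(0,T;X^s)\cap L^2(0,T;X^{s+1})$ be solutions. Put $w=u-z$ and $I=\int_0^T\Phi_s(w,z)\,dt$. Then*

$$
\sup_{0<t\le T}t^{s-1}\|w(t)\|_s^2+\int_0^T\|w\|_2^2\,dt\le Ce^{CI}\|w(0)\|_1^2 .\tag{13}
$$

*The same holds for solutions of the Galerkin system $u_t=P_nG(u)$, $u=P_nu$, where $P_n$ is the projection onto the Fourier modes $|k|\le n$.*

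*Proof.* We have $\Phi_1\le\Phi_s$, and $P_n$ is orthogonal in every $X^r$. In both cases, (11) therefore gives

$$
\frac{d}{dt}\|w\|_j^2+c\|w\|_{j+1}^2\le C\Phi_s\|w\|_j^2\qquad\text{for } j=1\text{ and }j=s.
$$

For $j=1$, Gronwall's lemma yields

$$
\|w(t)\|_1^2+c\int_0^t\|w\|_2^2\le e^{CI}\|w(0)\|_1^2 .
$$

This settles $s=1$. For $s\ge2$, interpolation and Young's inequality give

$$
st^{s-1}\|w\|_s^2\le s\big(t^s\|w\|_{s+1}^2\big)^{1-1/s}\big(\|w\|_1^2\big)^{1/s}\le c\,t^s\|w\|_{s+1}^2+C\|w\|_1^2 .
$$

Thus $y=t^s\|w\|_s^2$ satisfies $y'\le C\Phi_sy+C\|w\|_1^2$ and $y(0)=0$. Gronwall's lemma gives $y(t)\le Cte^{CI}\|w(0)\|_1^2$. ∎

For $z=0$, the coefficient does not depend on $s$. We denote it by

$$
\Phi(u):=\Phi_s(u,0)=(1+\|u\|_0)^4(1+\|u\|_1)^2 .
$$

## 3. Proof of the theorem

Let $u_0\in X^1$ with $\|u_0\|_1\le M$.

### Step 1. Local existence, smoothness and uniqueness

Let $u_n$ solve the Galerkin system with $u_n(0)=P_nu_0$. By (11) with $z=0$ and $s=1$,

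$$
\frac d{dt}\|u_n\|_1^2\le C(1+\|u_n\|_1)^8 .
$$

So $u_n$ exists and satisfies $\|u_n\|_1\le M+1$ on an interval $[0,T]$, with $T>0$ depending only on $M$.

Corollary 3 with $z=0$ now bounds $u_n$ in $L^2(0,T;X^2)$, and in $C([\delta,T];X^s)$ for all $s$ and all $\delta>0$. By (12), $\partial_tu_n$ is bounded in $L^2(0,T;X^0)$. By the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T];X^0)$. By interpolation, it converges in every $C([\delta,T];X^s)$.

The limit $u$ obeys the same bounds and has $u(0)=u_0$. By the continuity of $G$, it satisfies $u_t=G(u)$ on $(0,T]$. Thus $u$ is a solution, and $u\in C^1((0,T];X^s)$ for all $s$.

Uniqueness follows from (13) with $s=1$, because $I$ is then finite for any two solutions.

### Step 2. The energy law

Put

$$
E=\frac12\|v\|_{L^2}^2+\lambda\int\Big(\frac12|\nabla d|^2+F(d)\Big),\qquad D=\nu\|\nabla v\|_{L^2}^2+\lambda\gamma\|\mu\|_{L^2}^2 .
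$$

The functional $E$ is continuous on $X^1$ and bounded on bounded sets. For $t>0$, test the two evolution equations in (1) with $v$ and $\lambda\mu$, and add. The stretching terms cancel by (6). The remaining coupling terms cancel because $\operatorname{div}v=0$ and

$$
\operatorname{div}\big[(\nabla d)^T\nabla d\big]=\nabla\Big(\frac12|\nabla d|^2+F(d)\Big)-(\nabla d)^T\mu .
$$

Hence $E'=-D$.

We claim that, for some $\kappa>0$,

$$
\kappa E\le1+D,\qquad \|u\|_0^2\le C(1+E),\qquad \|u\|_1^2\le CD+C(1+E)^3 .
$$

The pointwise bound $F(d)+|d|^2\le f(d)\cdot d+C$ gives

$$
\int\big(|\nabla d|^2+F(d)\big)\le\int\big(\mu\cdot d-|d|^2\big)+C\le\frac14\|\mu\|_{L^2}^2+C .
$$

With Poincaré's inequality for $v$, this proves the first claim. The second follows from $|d|^2\le F(d)+C$. The third follows from the second and

$$
\|d\|_{H^2}=\|\mu-g(d)\|_{L^2}\le\|\mu\|_{L^2}+C(1+\|d\|_{H^1})^3 .
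$$

Combining the claims with $E'=-D$, we obtain, for $0\le\tau\le t$ in the interval of existence,

$$
E(t)\le e^{-\kappa t}E(0)+\kappa^{-1},\qquad \int_\tau^t\Phi(u)\le C(1+t-\tau)\big(1+E(\tau)\big)^5 .\tag{14}
$$

### Step 3. Global existence and Lipschitz continuity

Apply (13) with $z=0$ and $s=1$, and use (14). This bounds any solution on $[0,T]$ in $L^\infty(0,T;X^1)\cap L^2(0,T;X^2)$ by an increasing function of $M$ and $T$. The time step in Step 1 depends only on a bound for the $X^1$ norm, so the solution is global.

For two solutions $u,z$ whose initial values have $X^1$ norm at most $M$, these bounds control $\int_0^T\Phi_1(u-z,z)$. So (13) with $s=1$ gives

$$
\|u(t)-z(t)\|_1\le C_{M,T}\|u(0)-z(0)\|_1\qquad(0\le t\le T).
$$

In particular, $(t,u_0)\mapsto\Sigma(t)u_0$ is continuous from $[0,\infty)\times X^1$ to $X^1$.

### Step 4. A smooth absorbing set

By (14), there is $t_M\ge2$ such that $E\le1+\kappa^{-1}$ on $[t_M-2,\infty)$. Let $t\ge t_M$. Again by (14), $\int_{t-2}^t\Phi(u)\le I_*$ for a constant $I_*$ independent of $M$. Since $\|u\|_1^2\le\Phi(u)$, there is $\tau\in(t-2,t-1)$ with $\|u(\tau)\|_1^2\le I_*$.

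The solution is smooth on $[\tau,t]$, and $t-\tau\ge1$. Corollary 3 on this interval, with $z=0$, gives for every $s$

$$
\|u(t)\|_s^2\le Ce^{CI_*}I_*=:\rho_s^2 .
$$

So for all $t\ge t_M$, the solution lies in

$$
\mathcal B=\{u\in X^1:\ \|u\|_s\le\rho_s\text{ for all integers }s\ge1\}.
$$

This set is convex, and it is compact in $X^1$ because it is closed in $X^1$ and bounded in $X^2$. With Step 3, we see that each solution is bounded in $X^1$ on $[0,\infty)$. This completes the proof of (a).

### Step 5. The attractor

Let $K_\tau$ be the closure in $X^1$ of $\bigcup_{t\ge\tau}\Sigma(t)\mathcal B$. It is connected, being the closure of a continuous image of $[\tau,\infty)\times\mathcal B$. The sets $K_\tau$ decrease. For large $\tau$ they lie in $\mathcal B$ and are therefore compact. Hence

$$
\mathcal A=\bigcap_{\tau\ge0}K_\tau\subset\mathcal B
$$

is nonempty, compact, connected and bounded in every $X^s$.

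Every neighbourhood of $\mathcal A$ contains some $K_\tau$. So $\mathcal A$ attracts $\mathcal B$, and by Step 4 it attracts every bounded subset of $X^1$. The attraction holds in each $X^s$, because

$$
\|x-y\|_s^2\le\|x-y\|_{2s-1}\|x-y\|_1\le2\rho_{2s-1}\|x-y\|_1\qquad(x,y\in\mathcal B).
$$

By continuity and compactness, $\Sigma(t)K_\tau=K_{\tau+t}$ for large $\tau$. Continuous maps commute with decreasing intersections of compact sets, so $\Sigma(t)\mathcal A=\mathcal A$.

### Step 6. Finite dimension

Solutions that start in $\mathcal A$ stay in $\mathcal B$. For any two of them, $\Phi_s(u-z,z)$ is bounded in terms of $\rho_{s+1}$. So (13) with $T=1$ gives constants $\ell_s$ such that

$$
\|\Sigma(1)x-\Sigma(1)y\|_s\le\ell_s\|x-y\|_1\qquad(x,y\in\mathcal A).\tag{15}
$$

By compactness, the closed ball of radius $\ell_2$ in $X^2$ is covered by finitely many sets of $X^1$-diameter at most $1/2$. Let $n_0$ be their number.

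Suppose that $U\subset\mathcal A$ has $X^1$-diameter at most $r$. By (15), $\Sigma(1)U$ lies in a closed $X^2$-ball of radius $\ell_2r$. After scaling and translating the cover, we see that $\Sigma(1)U$ is a union of $n_0$ subsets of $\mathcal A$, each of $X^1$-diameter at most $r/2$.

Start from $U=\mathcal A$ and repeat this $k$ times. Since $\Sigma(1)\mathcal A=\mathcal A$, we cover $\mathcal A$ by $n_0^k$ sets of $X^1$-diameter at most $2^{1-k}\rho_1$. Therefore

$$
\dim_{X^1}\mathcal A\le\log_2n_0<\infty .
$$

Finally, (15) says that $\Sigma(1)$ is a Lipschitz map of $(\mathcal A,\|\cdot\|_1)$ onto $(\mathcal A,\|\cdot\|_s)$. The identity is Lipschitz in the opposite direction. Lipschitz maps do not increase fractal dimension, so $\dim_{X^s}\mathcal A=\dim_{X^1}\mathcal A$. This completes the proof of (b) and (c). ∎
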